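\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Jacobi stability and dynamical instability of the vacuum in static spherically symmetric brane world models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a dark pressure $P=\gamma U$ proportional to the dark radiation, the self-similar brane vacuum is known to be Jacobi stable when $-1/2<\gamma<\gamma_*\approx 0.674865$, and this interval has been proposed as a constraint on the equation of state. We extend the analysis to all trajectories, to time-dependent perturbations, and to nonlinear equations of state. The self-similar vacuum turns out to be the only inextendible Jacobi stable trajectory. Moreover, the deviation curvature of the Kosambi-Cartan-Chern (KCC) theory is exactly the potential in the wave equation for spherical perturbations, and consequently the constraint is reversed. For any smooth $P(U)$ with $P(0)=0$ and slope at the origin in $(-1/2,\gamma_*)$, every non-Schwarzschild exterior with decaying dark radiation has infinitely many growing modes, whose asymptotic rates we determine. For slopes above $\gamma_*$ linearly stable exteriors exist. In the linear case with $\gamma\geq\gamma_*$ no solution has more than two growing modes, and we give an explicit family of boundary data for which there are none.
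\end{abstract}

\maketitle

\section{Introduction}

In the Randall-Sundrum scenario the observed spacetime is a three-brane in a five-dimensional bulk \cite{RS}. The bulk acts on the brane through a projection of its Weyl tensor, which enters the effective Einstein equations as a traceless source \cite{SMS}. In spherical symmetry this source is described by the dark radiation $U$ and the dark pressure $P$ \cite{Mart}. The brane equations do not determine both functions, and they are commonly closed by an equation of state $P=P(U)$ \cite{HM}.

The static solutions for $P=\gamma U$ were studied in the phase plane by Gregory, Whisker, Beckwith and Done \cite{GWBD}, and by B\"ohmer and Harko \cite{BH} in connection with galactic rotation curves. Harko and Sabau \cite{HS} applied the KCC theory to them. They evaluated the deviation curvature $P^1_1$ at the critical point $X_\gamma$, which represents a self-similar vacuum, and found it to be negative precisely for
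\begin{equation}
-1/2<\gamma<\gamma_*,\qquad 8\gamma_*^3+66\gamma_*-47=0,\qquad \gamma_*\approx0.674865. \label{window}
\end{equation}
They proposed (\ref{window}) as a physical constraint, and suggested that the trajectories may be chaotic outside it. The analysis is reviewed in \cite{BHS}. It concerns one solution and one family of equations of state. Furthermore, at a critical point of a planar system Jacobi stability only means that the eigenvalues are complex \cite{BHS,Ab}, and the evolution parameter here is the radius. The behavior of the vacuum in time is therefore left open.

Much more is known for isotropic fluids, which include the case $\gamma=0$. Radial pulsations were treated by Chandrasekhar \cite{Ch}, self-gravitating radiation by Sorkin, Wald and Zhang \cite{SWZ}, and the turning point principle by Had\v{z}i\'c and Lin \cite{HL}. Chavanis \cite{Chav} showed that a new unstable mode appears at each turn of the mass spiral, and that the spiral disappears above a critical dimension, as in the problem of Joseph and Lundgren \cite{JL}. The idea that a spiral signals instability is taken from these works. For anisotropic matter, pulsation equations were studied in \cite{DG}, and an entropy principle in \cite{KL}. To our knowledge the stability of the brane vacua with $\gamma\neq0$ has not been determined by these methods.

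In the present paper we find all the Jacobi stable trajectories (Theorem 1), and identify $P^1_1$ with the potential that governs time-dependent perturbations (Theorem 2). We then show that (\ref{window}) is a range of \emph{instability}, for all decaying non-Schwarzschild exteriors and for nonlinear as well as linear equations of state, while stable exteriors exist above $\gamma_*$ (Theorems 3 and 4). Dynamical stability always means linear stability under spherical perturbations of the brane equations, closed by the same relation $P(U)$ as the background.

The paper is arranged as follows. Section II contains the field equations, and Section III the structure equations and their deviation curvature. The global behavior of the trajectories is obtained in Section IV, and their Jacobi stability in Section V. Section VI is devoted to the dynamical stability. The results are discussed in Section VII.

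\section{The field equations for spherically symmetric vacuum branes}

With no matter and no cosmological constant on the brane, the field equations are $G_{\mu\nu}=-E_{\mu\nu}\equiv\tau_{\mu\nu}$ \cite{SMS}. In spherical symmetry we write
\begin{equation}
\tau_{\mu\nu}=\rho\,u_\mu u_\nu+p_r\,r_\mu r_\nu+p_\perp(g_{\mu\nu}+u_\mu u_\nu-r_\mu r_\nu),
\end{equation}
where $u^\mu$ and $r^\mu$ are the unit timelike and radial vectors of the rest frame of the Weyl source. In the notation of \cite{HS},
\begin{equation}
\rho=3\alpha U,\qquad p_r=\alpha(U+2P),\qquad p_\perp=\alpha(U-P)=\tfrac12(\rho-p_r),
\end{equation}
with $\alpha>0$ a constant. We assume that $P(U)$ is smooth, with $P(0)=0$, and we put
\begin{equation}
\gamma=\left.\frac{dP}{dU}\right|_{U=0},\qquad w=\frac{1+2\gamma}{3},\qquad \bar w=\frac{p_r}{\rho},\qquad v_s^2=\frac{dp_r}{d\rho}.
\end{equation}
Both $\bar w$ and $v_s^2$ are smooth functions of $\rho$, equal to $w$ at $\rho=0$. For $P=\gamma U$ they are constant. The values $\gamma=-2,-1/2,\gamma_*,1$ correspond to $w=-1,0,w_*,1$, where $w_*\approx0.783$.

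The metric is
\begin{equation}
ds^2=-e^{\nu(t,r)}dt^2+e^{\lambda(t,r)}dr^2+r^2d\Omega^2,\qquad e^{-\lambda}=1-q,\qquad q<1.
\end{equation}
Near a static solution the radial velocity is small. Up to terms of second order in the perturbation, the $tt$, $rr$ and $tr$ equations and the radial conservation law are
\begin{gather}
\partial_r(rq)=r^2\rho,\qquad r\partial_r\nu=\frac{q+r^2p_r}{1-q},\qquad \partial_tq=-re^{\nu-\lambda}\tau^t{}_r, \label{ein}\\
\partial_t\tau^t{}_r+\partial_rp_r+\frac12(\rho+p_r)\partial_r\nu+\frac{3p_r-\rho}{r}=0, \label{euler}
\end{gather}
where $\tau^t{}_r=(\rho+p_r)u^tu_r$. The angular equation follows from these by the Bianchi identity.

\section{Structure equations and the deviation curvature}

Let $\theta=\ln r$ and $\mu=r^2\rho$. A prime denotes the derivative with respect to $\theta$. For a static solution with $v_s^2\neq0$, Eqs.~(\ref{ein}) and (\ref{euler}) give the structure equations
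\begin{equation}
q'=\mu-q,\qquad \mu'=F\equiv\mu\left[2+\frac{1-3\bar w}{v_s^2}-\frac{1+\bar w}{2v_s^2}\,\frac{q+\bar w\mu}{1-q}\right]. \label{struct}
\end{equation}
In particular $U$ cannot change sign. Eliminating $\mu=q+q'$ gives
\begin{equation}
q''+2G(q,q',\theta)=0,\qquad 2G=q'-F.
\end{equation}
The nonlinear connection and the deviation curvature of this equation are \cite{HS,BHS}
\begin{equation}
N=\frac{\partial G}{\partial q'},\qquad P^1_1=-2\frac{\partial G}{\partial q}+N'+N^2, \label{kcc}
\end{equation}
where $N'$ is taken along the trajectory. If $\eta=\xi\exp\int N\,d\theta$, then
\begin{equation}
e^{\int N d\theta}\left(\xi''+2N\xi'+2\frac{\partial G}{\partial q}\xi\right)=\eta''-P^1_1\eta. \label{jac}
\end{equation}
Solutions of the variational equation, for which both sides vanish, are called Jacobi fields. Following \cite{HS}, a trajectory is \emph{Jacobi stable} if $P^1_1<0$ at each of its points.

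In the variables
\begin{equation}
x=\frac1{1-q},\qquad y=\frac{\mu}{1-q},
\end{equation}
Eqs.~(\ref{struct}) take the Lotka-Volterra form
\begin{equation}
x'=x(1-x+y),\qquad y'=y(a-bx+cy), \label{lv}
\end{equation}
with
\begin{equation}
a=3+\frac{3-5\bar w}{2v_s^2},\qquad b=1+\frac{1+\bar w}{2v_s^2},\qquad c=1-\frac{\bar w(1+\bar w)}{2v_s^2}.
\end{equation}
Since $\mu=y/x$, we also have
\begin{equation}
(\ln|\mu|)'=a-1-(b-1)x-(1-c)y. \label{lnmu}
\end{equation}

For $P=\gamma U$ the system is autonomous, with
\begin{equation}
a=\frac{3+w}{2w},\qquad b=\frac{1+3w}{2w},\qquad c=\frac{1-w}{2},\qquad a-b=\frac{1-w}{w}. \label{abc}
\end{equation}
In this case $2N=2-a+(b-1)x+2(1-c)y$ and $\partial F/\partial q=-y[(b-1)x+(1-c)y]$. Equation (\ref{kcc}) becomes $P^1_1=\partial F/\partial q+(N-1)^2+N'$, that is,
\begin{equation}
P^1_1=\frac14\left[a-(b-1)x\right]^2-\frac{1+w}{4w}\,x\left[x-1+(1+2w)y\right], \label{curv}
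\end{equation}
in agreement with \cite{HS}.

For $w\neq-1$ the critical points with $x>0$ are flat space, $X_0=(1,0)$, and $X_\gamma=(x_*,y_*)$, where
\begin{equation}
y_*=\frac{2(1-w)}{(1+w)^2},\qquad x_*=1+y_*,\qquad q_*=\mu_*=\frac{3(1-\gamma)}{\gamma^2+\gamma+7}.
\end{equation}
The Jacobian at $X_\gamma$ is
\begin{equation}
J=\begin{pmatrix}-x_*&x_*\\-by_*&cy_*\end{pmatrix},\qquad {\rm tr}\,J=-\frac2{1+w},\qquad \det J=\frac{1-w}{w}\,x_*. \label{J}
\end{equation}
Thus $X_\gamma$ is a sink for $0<w<1$. The curvatures at the two points are
\begin{equation}
P^1_1(X_0)=\frac1{4w^2},\qquad P^1_1(X_\gamma)=\frac{({\rm tr}\,J)^2}{4}-\det J=\frac{8\gamma^3+66\gamma-47}{4(2+\gamma)^2(1+2\gamma)}. \label{Pcrit}
\end{equation}

Finally, let $Y$ be the vector field of the autonomous system, with $w\neq0,-1$. Direct differentiation gives
\begin{equation}
{\rm div}(DY)=-\frac{2D}{1+w},\qquad D=x^{-\frac{3+w}{2(1+w)}}\,|y|^{-\frac{1+2w}{1+w}}.
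\end{equation}
The axes are invariant, so Dulac's criterion excludes periodic orbits in $x\geq0$. By the Poincar\'e-Bendixson theorem \cite{Hart} we obtain the following property.

\smallskip
\noindent{\bf (PB)} \emph{The limit set of any bounded half-trajectory in $x\geq0$ contains a critical point.}

\section{Global behavior of the solutions of the structure equations}

By an \emph{exterior vacuum} we mean a static solution on $R\leq r<\infty$ with $U\not\equiv0$ and $U\to0$ as $r\to\infty$, on which $v_s^2\neq0$ and $\rho+p_r\neq0$. If $w\neq0,-1$, the last two conditions can always be arranged by increasing $R$. Along an exterior vacuum the coefficients $a,b,c$ tend to the values (\ref{abc}).

\medskip
\noindent{\bf Lemma 1.} \emph{Let $x,y>0$ solve (\ref{lv}) on $[\theta_0,\theta_+)$, with bounded coefficients such that $b\geq1+\epsilon$ and $c\leq1-\epsilon$ for some $\epsilon>0$. Then $x$, $1/x$ and $y$ are bounded.}

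\smallskip
\noindent\emph{Proof.} From $x'\geq x(1-x)$ we get $x\geq x_0\equiv\min\{1,x(\theta_0)\}$. Let $A=\sup|a-1|$. By (\ref{lnmu}), $(\ln\mu)'\leq A-\epsilon(x+y)\leq A-\epsilon x_0\mu$. Hence $\mu\leq K$ for some constant $K$. The function $Z=x\mu^{1/\epsilon}$ satisfies
\begin{equation}
(\ln Z)'\leq1+A/\epsilon-2x\leq1+A/\epsilon-2K^{-1/\epsilon}Z,
\end{equation}
and so it is bounded too. Whenever $x$ is sufficiently large we therefore have $\mu=(Z/x)^\epsilon<1/2<q$, which gives $q'<0$. Thus $x$ and $y=\mu x$ are bounded. $\square$

\medskip
\noindent{\bf Proposition 1.} \emph{For any smooth equation of state the following hold.}

\emph{(i) If $-1/2<\gamma<1$, every exterior vacuum has $U>0$ and tends to $X_\gamma$.}

\emph{(ii) If $\gamma\geq1$, every exterior vacuum with $U>0$ tends to $X_0$.}

\noindent\emph{Moreover, for $P=\gamma U$ with $\gamma>-1/2$, every solution with $U>0$ extends to an exterior vacuum.}

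\smallskip
\noindent\emph{Proof.} For $w>0$ the values (\ref{abc}) satisfy $c<1<b$. The last statement follows from Lemma 1, since a bounded solution exists for all large $\theta$ and has $\rho=\mu/r^2\to0$.

(i) Here $0<w<1$. Suppose first that $U<0$. Then $q'<-q$, so that $\limsup x\leq1$. Equation (\ref{lnmu}) gives $\liminf(\ln|\mu|)'\geq(1-w)/w>0$. Hence $\mu\to-\infty$, $q\to-\infty$ and $x\to0$. The logistic equation $(\ln|y|)'=a-bx-c|y|$ now shows that $|y|\to a/c$, with the values (\ref{abc}). Using (\ref{lnmu}) again,
\begin{equation}
(\ln|\rho|)'\to\frac ac-3=\frac{3-2w+3w^2}{w(1-w)}>0,
\end{equation}
which contradicts $U\to0$.

Therefore $U>0$, and Lemma 1 applies for large $\theta$. If $b_\infty$ is the limit of $b$, then for large $\theta$ and some constant $C$,
\begin{equation}
\left[\ln\left(yx^{-b_\infty}\right)\right]'=a-b_\infty+(b_\infty-b)x-(b_\infty-c)y\geq\frac{1-w}{2w}-Cy.
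\end{equation}
Since $x$ and $1/x$ are bounded, $y$ stays away from zero. The forward limit set $\Omega$ is thus a compact subset of the open quadrant.

The limit set of a bounded solution of an asymptotically autonomous system is invariant under the limiting system \cite{Markus}. By (PB), the backward limit set of any point of $\Omega$ then contains $X_\gamma$. A sink can be a backward limit point only of itself, and so $\Omega=\{X_\gamma\}$.

(ii) Again $\Omega$ is compact and invariant. It lies in $q\geq0$, $\mu\geq0$, because $q'\geq-q$. In this region the limiting system has $\mu'\leq-(1-c)\mu^2$, by (\ref{lnmu}) and $a\leq b$. A solution that is bounded for all real $\theta$ must therefore have $\mu=0$, and then $q=0$. $\square$

\medskip
In particular, the linear model has no chaotic trajectories with $U>0$ for $\gamma>-1/2$. This includes the range $\gamma_*<\gamma<1$, for which chaos was suggested in \cite{HS}.

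\section{Jacobi stability analysis of the complete trajectories}

\noindent{\bf Theorem 1.} \emph{Let $P=\gamma U$, with $\gamma\neq-1/2$. An inextendible trajectory of the structure equations in $q<1$ is Jacobi stable if and only if it is the constant trajectory $X_\gamma$ and $-1/2<\gamma<\gamma_*$.}

\smallskip
\noindent\emph{Proof.} Sufficiency follows from (\ref{Pcrit}). For $w=-1$, Eq.~(\ref{curv}) gives $P^1_1=1/4$. Assume then that $w\neq-1$ and that $P^1_1<0$ along the whole trajectory. By (\ref{curv}),
\begin{equation}
\frac{1+w}{w}\left[q+(1+2w)\mu\right]>0. \label{nec}
\end{equation}

Consider a critical point of (\ref{lv}) in $x\geq0$, other than $X_\gamma$ with $0<w\leq w_*$. We claim that $P^1_1>0$ at all nearby points with $x>0$. For $X_0$ and $X_\gamma$ this follows from (\ref{Pcrit}). On the line $x=0$ we have $P^1_1=a^2/4$, which is positive unless $w=-3$. For $w=-3$ the origin is the only critical point on this line, and $36P^1_1=x(6-5x+30y)$. This proves the claim.

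By (PB), a bounded half of our trajectory is therefore possible only if $0<w\leq w_*$ and $y>0$. We exclude all other cases by finding a bounded half-trajectory.

\begin{enumerate}
\item If $y=0$, then $q\propto e^{-\theta}$, and the forward half is bounded.
\item If $y<0$, then $q'<-q$, so $x$ is bounded in the forward direction. For $w<1$ we have $c>0$, and $(\ln|y|)'=a-bx-c|y|$ bounds $y$. For $w\geq1$, Eq.~(\ref{nec}) gives $|\mu|<q<1$, which also bounds $y$.
\item If $y>0$ and $w<-1$, Eq.~(\ref{nec}) gives $0<\mu<q$. Hence $q$ decreases, and the forward half is bounded.
\item If $y>0$ and $-1<w<0$, Eq.~(\ref{nec}) gives $q<-(1+2w)\mu<\mu$. Hence $q$ increases, and $x$ is bounded in the backward direction. Since $c>0$, the equation $(\ln y)'=a-bx+cy$ bounds $y$ in that direction as well.
\item If $y>0$ and $w>w_*$, the forward half is bounded by Lemma 1.
\end{enumerate}

There remains the case $y>0$, $0<w\leq w_*$. Let $\theta_-$ be the lower end of the interval of existence, and suppose that $x+y\to\infty$ as $\theta\downarrow\theta_-$. Since $[\ln(x+y)]'=O(x+y)$, the integral of $x+y$ diverges at $\theta_-$. Equation (\ref{lnmu}) then gives $\mu\to\infty$. Thus $q'>0$ near $\theta_-$, and the argument of case 4 bounds the backward half, a contradiction.

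Hence $\theta_-=-\infty$, and there is a finite backward limit point $z$. The backward limit set is closed and invariant, and $P^1_1\leq0$ on it. The point $z$ is not on $x=0$, where $P^1_1>0$. It is not on $y=0$ either, since its forward orbit would tend to $X_0$. By Proposition 1 the forward orbit of $z$ tends to $X_\gamma$. So the sink $X_\gamma$ is a backward limit point, and the trajectory is constant. Equation (\ref{Pcrit}) now requires $w<w_*$. $\square$

\section{Dynamical stability of the vacuum on the brane}

\subsection{The deviation curvature as a potential}

\noindent{\bf Theorem 2.} \emph{Consider a static vacuum with $v_s^2\neq0$ and $\rho+p_r\neq0$, for any smooth equation of state. Let $\xi(t,\theta)$ be the perturbation of $q$, and let $\eta=\xi\exp\int N\,d\theta$. Up to a reparametrization of $t$, the spherical linear perturbations correspond one to one to the solutions of}
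\begin{equation}
W\,\partial_t^2\eta=\eta''-P^1_1\,\eta,\qquad W=\frac{r^2e^{\lambda-\nu}}{v_s^2}. \label{wave}
\end{equation}

\noindent\emph{Proof.} The first two equations (\ref{ein}) contain no time derivatives. They express $\rho$ and $\partial_r\nu$ through $q$ exactly as in the static case. Hence the last three terms of (\ref{euler}) add up to $r^{-3}v_s^2(q''+2G)$. By the third equation (\ref{ein}), the first term is $-r^{-1}e^{\lambda-\nu}\partial_t^2\xi$ to first order. Since $q''+2G$ vanishes on the background, linearization gives
\begin{equation}
r^2e^{\lambda-\nu}\partial_t^2\xi=v_s^2\left(\xi''+2N\xi'+2\frac{\partial G}{\partial q}\xi\right).
\end{equation}
By (\ref{jac}) this is (\ref{wave}).

Conversely, given $\xi$, Eqs.~(\ref{ein}) determine $\delta\rho$, $u_r$ and $\delta\nu$, the last up to a function of $t$. Equation (\ref{wave}) then implies (\ref{euler}), and with it the angular equation. $\square$

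\medskip
A mode $\eta=e^{\sigma t}f(\theta)$ obeys
\begin{equation}
-f''+P^1_1f=-\sigma^2Wf. \label{SL}
\end{equation}
Let $v_s^2>0$. On a compact shell we impose $f=0$ at both walls, which means that no dark energy flows through them. By Sturm-Liouville theory \cite{Hart}, the number of growing modes equals the negative index of
\begin{equation}
Q[f]=\int\left(f'^2+P^1_1f^2\right)d\theta.
\end{equation}
It also equals the number of conjugate points, that is, of interior zeros of the Jacobi field that vanishes at the inner wall.

On a noncompact interval we define the number of growing modes as the supremum of this number over compact shells. The vacuum is \emph{stable} if the number is zero. In that case both terms of the conserved energy $\int W(\partial_t\eta)^2d\theta+Q[\eta]$ are nonnegative.

On an exterior with $P^1_1/W\to0$, the operator $W^{-1}(-\partial_\theta^2+P^1_1)$ on $L^2(Wd\theta)$, with $f=0$ at $r=R$, is bounded below and has discrete negative spectrum. The number just defined then counts its eigenvalues $-\sigma_n^2$, which we order so that $\sigma_1>\sigma_2>\dots>0$.

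Thus the negative curvature required for Jacobi stability acts as an attractive potential, and favors growth in time.

\subsection{Arbitrary equations of state}

\noindent{\bf Theorem 3.} \emph{Let $P(U)$ be smooth, with $P(0)=0$ and slope $\gamma$ at $U=0$.}

\emph{(i) If $\gamma<-1/2$ and $\gamma\neq-2$, every exterior vacuum has modes with arbitrarily large growth rates on every shell.}

\emph{(ii) If $-1/2<\gamma<\gamma_*$, every exterior vacuum has infinitely many growing modes, and}
\begin{equation}
\lim_{n\to\infty}\sigma_n^{1/n}=e^{-\pi/\beta},\qquad \beta^2=\frac{47-66\gamma-8\gamma^3}{4(1+2\gamma)^3}. \label{rates}
\end{equation}

\emph{(iii) If $\gamma>\gamma_*$, exterior vacua with $U>0$ exist. Each of them has finitely many growing modes, and is stable outside some radius.}

\smallskip
\noindent\emph{Proof.} (i) Here $W<0$. Equation (\ref{SL}) is a regular Sturm-Liouville problem with weight $|W|$, and its eigenvalues $\sigma^2$ tend to $+\infty$.

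For the other two parts, note that $G$ is a smooth function of $q$, $\mu$ and $r^{-2}$ up to $r^{-2}=0$, because $\rho=\mu r^{-2}$. Its explicit $\theta$-derivatives are therefore $O(r^{-2})$. By Proposition 1, along an exterior with $U>0$ the curvature $P^1_1$ tends to the value (\ref{Pcrit}) at the limiting critical point.

(ii) We have $U>0$ and $P^1_1\to-\omega^2$, where $\omega^2=-P^1_1(X_\gamma)>0$. By (\ref{ein}), $\nu'\to(1+w)y_*=2(1-w)/(1+w)$. Hence
\begin{equation}
\ln W=2\kappa\theta+o(\theta),\qquad \kappa=\frac{2w}{1+w}=\frac{1+2\gamma}{2+\gamma}.
\end{equation}
The number $\mathcal N(\sigma)$ of rates $\sigma_n>\sigma$ is the negative index of $\int(f'^2+Vf^2)d\theta$, with $V=P^1_1+\sigma^2W$.

Put $T=\kappa^{-1}\ln(1/\sigma)$, and fix a small $\epsilon>0$. There is a $\theta_\epsilon$ such that, for all sufficiently small $\sigma$,
\begin{align}
V&\leq-(\omega-\epsilon)^2&&\text{for }\theta_\epsilon\leq\theta\leq(1-\epsilon)T,\nonumber\\
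V&\geq-(\omega+\epsilon)^2&&\text{for }\theta\geq\theta_\epsilon,\\
V&>0&&\text{for }\theta\geq(1+\epsilon)T.\nonumber
\end{align}
On $[\ln R,\theta_\epsilon]$ the function $V$ is bounded below uniformly in $\sigma$. Dirichlet and Neumann bracketing, as used for inverse square potentials in \cite{KS}, gives
\begin{equation}
\frac{(\omega-\epsilon)(1-\epsilon)}{\pi}T-O(1)\leq\mathcal N(\sigma)\leq\frac{(\omega+\epsilon)(1+\epsilon)}{\pi}T+O(1).
\end{equation}
Thus $\mathcal N(\sigma)\sim(\omega/\pi\kappa)\ln(1/\sigma)$ as $\sigma\to0$. Since $\omega/\kappa=\beta$, this is (\ref{rates}).

(iii) Now $w>1/3$. Choose data with $0<q(R)<1$ and with $\rho(R)>0$ small. The inequalities $q>0$ and $\mu>0$ persist, and (\ref{struct}) gives $(\ln\rho)'\leq(1-3\bar w)/v_s^2\leq-\delta$ for some $\delta>0$. So $\rho$ stays small, Lemma 1 applies, and the solution is an exterior vacuum.

On any exterior vacuum with $U>0$ the limit of $P^1_1$ is positive. Hence $P^1_1>0$ beyond some radius, and $Q\geq0$ there. A nontrivial Jacobi field has at most one zero beyond that radius, and finitely many inside it. $\square$

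\medskip
The instability in (ii) is produced by trial functions supported at arbitrarily large radii. It therefore cannot be removed by changing the boundary condition at $r=R$.

For the solution $X_\gamma$ itself, $W=W_0r^{2\kappa}$, and the decaying solution of (\ref{SL}) is
\begin{equation}
f=K_{i\beta}\left(\sigma\sqrt{W_0}\,r^\kappa/\kappa\right).
\end{equation}
The growth rates are then given exactly by the zeros of this modified Bessel function at $r=R$.

\subsection{The linear equation of state}

For $P=\gamma U$ the stable side can be described globally, including the endpoint $\gamma_*$. For $w>0$ define
\begin{equation}
\mu_c=\max_{s>b}\frac{s-b}{s(s-c)}=\frac{1}{(\sqrt b+\sqrt{b-c})^2}=\frac{2w}{\left(1+w+\sqrt{1+3w}\right)^2}. \label{muc}
\end{equation}
The maximum is attained at $s=b+\sqrt{b(b-c)}$.

\medskip
\noindent{\bf Theorem 4.} \emph{Let $P=\gamma U$, with $\gamma>-1/2$ and $U\not\equiv0$.}

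\emph{(i) A static vacuum is stable on any interval on which $3\alpha r^2U\leq\mu_c$. In particular this holds if $U<0$.}

\emph{(ii) For $\gamma_*\leq\gamma<1$, the solution $X_\gamma$ is stable on $0<r<\infty$. So is the solution with $U>0$ that tends to $X_0$ as $r\to0$. The solution with data at $r=R$ is stable on $r\geq R$ whenever}
\begin{equation}
0<\mu(R)\leq\min\{q(R),\mu_*\}. \label{data}
\end{equation}
\emph{For $\gamma\geq1$ it is stable on $r\geq R$ whenever $q(R)\geq0$ and $0<\mu(R)\leq\mu_c$.}

\emph{(iii) On its whole interval of existence, a solution has at most two growing modes if $\gamma_*\leq\gamma<1$, and at most one if $\gamma\geq1$.}

\smallskip
\noindent\emph{Proof.} (i) In terms of $\phi=\delta x/x=x\xi$ and $\chi=\delta y/y$, the variational equations of (\ref{lv}) are
\begin{equation}
\phi'=-x\phi+y\chi,\qquad \chi'=-bx\phi+cy\chi.
\end{equation}
For an arbitrary function $\phi$, define $\chi$ by the first equation, and put $\mathcal L\phi=y(\chi'+bx\phi-cy\chi)$. This second order operator has leading term $\phi''$, and its kernel consists of the Jacobi fields. Therefore
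\begin{equation}
\mathcal L\phi=xe^{-\int Nd\theta}\left(\eta''-P^1_1\eta\right).
\end{equation}
For a constant $s$, take $\phi=\exp\int(sy-x)d\theta>0$. Then $\chi=s\phi$, and
\begin{equation}
\mathcal L\phi=xy\phi\left[\mu s(s-c)-(s-b)\right].
\end{equation}
If $y<0$, this is negative for $s=0$. If $0<\mu\leq\mu_c$, it is nonpositive for the maximizing $s$ in (\ref{muc}). In both cases we obtain a function $\eta>0$ with $\eta''\leq P^1_1\eta$. For any $f$ vanishing at the walls of a shell, integration by parts gives
\begin{equation}
Q[f]=\int\eta^2\left[\left(\frac f\eta\right)'\right]^2d\theta+\int\frac{P^1_1\eta-\eta''}{\eta}f^2d\theta\geq0.
\end{equation}

(ii) Let $w_*\leq w<1$. By (\ref{J}) and (\ref{Pcrit}), $J$ has real negative eigenvalues. An eigenvector $(1,m)$ has eigenvalue $x_*(m-1)$, so that $m<1$, and it satisfies
\begin{equation}
(cm-b)y_*=m(m-1)x_*. \label{eig}
\end{equation}
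With $m=s\mu_*$ this reads $\mu_*s^2-(1+c\mu_*)s+b=0$, whose roots are positive. It can also be written as $s(1-m)=b-cm$, and the right side exceeds $b(1-m)$. Hence $s>b>1$, and
\begin{equation}
\mu_*<m<1,\qquad \mu_*=\frac{s-b}{s(s-c)}\leq\mu_c. \label{ineq}
\end{equation}

Put $d=x-x_*$ and $L=y-y_*-md$. On the line $L=0$, Eqs.~(\ref{lv}) and (\ref{eig}) give
\begin{equation}
L'=d\left[(cm-b)y-m(m-1)x\right]=-md^2\left[b-1+m(1-c)\right]. \label{line}
\end{equation}
A nonconstant trajectory can therefore cross this line only from $L>0$ to $L<0$.

On the ray $\mu=\mu_*$ we have $y-y_*=\mu_*d$, so that
\begin{equation}
L=(\mu_*-m)d,\qquad (\ln\mu)'=-d\left[b-1+(1-c)\mu_*\right].
\end{equation}
Thus $\mu'<0$ on the part of the ray where $L<0$. It follows that the region
\begin{equation}
S=\{0<\mu\leq\mu_*,\ L\leq0\}
\end{equation}
is forward invariant. By (i) and (\ref{ineq}), a solution is stable as long as it lies in $S$.

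The region $S$ contains $X_\gamma$. It also contains all points with $y>0$ near $X_0$, since $L(X_0)=-(1-m)y_*<0$. Finally, (\ref{data}) means that $y-y_*\leq d$ and $y-y_*\leq\mu_*d$. These imply $L\leq0$, because $m$ lies between $\mu_*$ and $1$. This proves the assertions for $\gamma_*\leq\gamma<1$.

For $w\geq1$ the region $q\geq0$, $\mu>0$ is forward invariant, and $\mu$ decreases in it. The assertion follows from (i).

(iii) By (i) and (ii) it suffices to consider nonconstant trajectories with $\mu>0$. The system is autonomous, so $q'$ is a nontrivial Jacobi field. By Sturm's separation theorem, the number of conjugate points on any shell does not exceed the number of zeros of $q'$. At such a zero $y-y_*=d\neq0$, and (\ref{lnmu}) gives
\begin{equation}
q''=\mu'=-\mu(b-c)d.
\end{equation}
Hence the zeros are alternately maxima of $q$, with $d>0$, and minima, with $d<0$.

If $w_*\leq w<1$, then $L=(1-m)d$ at a zero. By (\ref{line}) a maximum cannot follow a minimum, and there are at most two zeros. If $w\geq1$, then $q=\mu>0\geq q_*$ at a zero. All zeros are then maxima, and there is at most one. $\square$

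\medskip
Two values of $\gamma$ remain for the linear equation of state. For $\gamma=-2$ we have $\rho+p_r=0$, and (\ref{ein}) gives $\partial_tq=0$. These tidal charge solutions have no time-dependent spherical modes.

For $\gamma=-1/2$ we have $p_r=0$. The only static solution with $U\neq0$ is $q=\mu=2/3$, $e^\nu=C_0r^2$. The linearization of (\ref{ein}) and (\ref{euler}) is then $\partial_t^2\xi=C_0\xi$, so this solution is unstable.

The results for $P=\gamma U$ are collected in Table~\ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\gamma$ & $(-\infty,-\frac12)\setminus\{-2\}$ & $(-\frac12,\gamma_*)$ & $[\gamma_*,1)$ & $[1,\infty)$\\ \hline
Jacobi stable trajectories & none & only $X_\gamma$ & none & none\\ \hline
Growing modes, $U>0$ & unbounded rates & infinitely many & at most 2 & at most 1\\ \hline
Stable exterior vacua & no & no & yes & yes\\ \hline
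\end{tabular}
\end{center}
\caption{Jacobi and dynamical stability of the inextendible solutions, and existence of stable exteriors, for $P=\gamma U$.}
\label{tab}
\end{table}

\section{Discussions and final remarks}

The number $\gamma_*$, found in \cite{HS} at a single critical point, is a stability threshold for all exterior vacua with decaying dark radiation. It keeps this role for nonlinear equations of state, through their slope at $U=0$. However, the stable side is the opposite of the one selected by Jacobi stability. The reason is Eq.~(\ref{wave}): negative curvature focuses neighboring static solutions, and each conjugate point produced by this focusing corresponds to a growing mode.

For $P=\gamma U$, apart from the case $\gamma=-2$, stable non-Schwarzschild exteriors with $U\to0$ exist if and only if $\gamma\geq\gamma_*$. If the perturbations are also required to propagate causally, $v_s^2\leq1$, the admissible range becomes
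\begin{equation}
\gamma_*\leq\gamma\leq1,
\end{equation}
which is disjoint from (\ref{window}).

This has a consequence for the interpretation of dark matter as a bulk effect \cite{BH}. For $-1/2<\gamma<1$, Proposition 1 shows that every exterior vacuum has an asymptotically flat rotation curve, with
\begin{equation}
v_{tg}^2=\frac{\nu'}{2}\to\frac{1-\gamma}{2+\gamma}.
\end{equation}
The Jacobi stable interval requires an asymptotic speed above about $0.35$ times the speed of light, and so it excludes galactic halos. Galactic speeds correspond to $\gamma$ just below $1$. In that range the self-similar halo, and all halos with data (\ref{data}), are stable under spherical perturbations.

Our conclusions have definite limits. They concern linear spherical perturbations in regions where $r$ is a good coordinate, so perturbations passing through a wormhole throat are not covered. The stability statements assume a vanishing dark energy flux at the boundary. As in the static problem, the equation of state replaces a solution of the bulk equations. Whether the stable exteriors found here admit a regular bulk, and remain stable under five-dimensional or nonspherical perturbations, is not decided by the present analysis.

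\end{document}
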